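\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lc}{\lambda_{\mathcal C}}
\newcommand{\lcm}{\lambda_{\mathcal C}^{-}}
\newcommand{\dai}{\maltese}
\newcommand{\co}[1]{\mathtt{#1}}
\newcommand{\tc}[1]{\mathbf{#1}}
\newcommand{\rl}[1]{\textup{\textsc{#1}}}
\newcommand{\tr}[1]{\mathsf{#1}}
\newcommand{\md}{{\bigcirc}}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\nf}{{\downarrow}}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\sP}{\mathbf P}
\newcommand{\sPo}{\mathbf P^{\circ}}
\newcommand{\sU}{\mathbf U}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fv}{\mathrm{FV}}
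\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Val}{\mathrm{Val}}

\title{Exact Type Systems for the Lambda-Calculus\\ with Constructors and Case Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petit proved that her second-order type system for the lambda-calculus with constructors ensures strong normalisation without match failure, provided that case composition is removed from the calculus. We prove the converse of this theorem, and then we lift the restriction. After a change in the typing of case bindings, and with one new modality, the typable terms are exactly those that strongly normalise without match failure under all nine reduction rules. Every other typing and sub-typing rule is kept, and positive recursive types may be added. We also obtain this characterisation without any new connective, in a system with fewer rules.
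\end{abstract}

\section*{Introduction}

Pattern matching in the style of ML does two things at once. It tests the constructor of a value, and it passes the arguments of this constructor to the selected branch. The lambda-calculus with constructors $\lc$ of Arbiser, Miquel and R\'ios~\cite{AMR} takes these two operations apart. Its case construct $\theta\cdot t$ only tests a constant against a finite list $\theta$ of branches, and the arguments are reached by commuting the case with application. With $\theta=\{\co 0\mapsto\co 0;\ \co S\mapsto\lambda z.z\}$, for instance,
\[
\theta\cdot(\co S\,n)\ \to\ (\theta\cdot\co S)\,n\ \to\ (\lambda z.z)\,n\ \to\ n .
\]
The calculus has nine rules. It is confluent and satisfies a B\"ohm-like separation theorem. Separation relies on the rule \rl{CaseCase}, which pushes an outer case into every branch of an inner one.

Petit~\cite{Pet09,Pet11} equipped $\lc$ with a Curry-style second-order type system with unions and intersections, which we call $\sP$. The main theorem of~\cite{Pet11} says that typable terms are \emph{perfectly normalising} (they strongly normalise and never produce a match failure) in the calculus $\lcm$ obtained by deleting \rl{CaseCase}. She also showed that, with \rl{CaseCase}, some typable terms fail and others diverge. Normalisation was thus obtained at the price of separation. To our knowledge this is still the best normalisation result for typed $\lc$.

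In this paper we give exact characterisations for both calculi (Theorem~\ref{thm:main}).
\begin{itemize}
\item A term is typable in $\sP$ \emph{if and only if} it is perfectly normalising for $\lcm$.
\item A term is typable in $\sPo$ \emph{if and only if} it is perfectly normalising for the whole of $\lc$. The system $\sPo$ has one more connective than $\sP$, and keeps all its rules except the two that type case bindings.
\item The second equivalence also holds for a subsystem $\sU$ of $\sP$, which has no new connective but gives up some rules, notably union elimination.
\end{itemize}
All three statements remain true with positive recursive types, an extension left for future work in~\cite{Pet11}.

The starting point is that \rl{CaseCase} exposes the unselected branches of a case to the surrounding \emph{cases}, whereas no rule passes the surrounding \emph{arguments} to them. It is therefore enough to give all branches a common result type, reached after any number of arguments. Thanks to variadic constructors, this requirement excludes no perfectly normalising term. It does conflict with union elimination, and the modality of $\sPo$ resolves the conflict.

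\paragraph{Outline.}
Parts~\ref{sec:calc} and~\ref{sec:types} define the calculus and the three type systems. Part~\ref{sec:exp} contains the rewriting lemmas. Parts~\ref{sec:cand} and~\ref{sec:model} build reducibility models and prove that typable terms are perfectly normalising. Part~\ref{sec:compl} proves the converse and collects the results.

\section{The lambda-calculus with constructors}\label{sec:calc}

\subsection{Syntax and reduction}

Terms and case bindings are given by
\[
s,t,u::=x\mid\lambda x.t\mid tu\mid\co c\mid\theta\cdot t\mid\dai,
\qquad
\theta,\phi::=\{\co c_1\mapsto u_1;\dots;\co c_n\mapsto u_n\}\quad(n\ge0),
\]
where the constructors $\co c_i$ of a binding are distinct, and $\dai$ is the \emph{Daimon}. We write $\theta_{\co c}$ for the branch of $\theta$ at $\co c\in\dom(\theta)$. Terms may be open, and are taken up to renaming of bound variables. A \emph{data structure} is a term $\co c\,u_1\dots u_n$ with $n\geq0$. Reduction is the contextual closure of the following rules.
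\[
\begin{array}{ll@{\qquad}ll}
\rl{AppLam}&(\lambda x.t)u\to t[x:=u]&\rl{AppDai}&\dai\,u\to\dai\\
\rl{LamApp}&\lambda x.tx\to t\quad(x\notin\fv(t))&\rl{LamDai}&\lambda x.\dai\to\dai\\
\rl{CaseCons}&\theta\cdot\co c\to\theta_{\co c}\quad(\co c\in\dom(\theta))&\rl{CaseDai}&\theta\cdot\dai\to\dai\\
\rl{CaseApp}&\theta\cdot(tu)\to(\theta\cdot t)u&\rl{CaseLam}&\theta\cdot(\lambda x.t)\to\lambda x.(\theta\cdot t)\quad(x\notin\fv(\theta))\\
\rl{CaseCase}&\theta\cdot(\phi\cdot t)\to(\theta\circ\phi)\cdot t
\end{array}
\]
Here $\theta\circ\phi=\{\co c\mapsto\theta\cdot\phi_{\co c}\mid\co c\in\dom(\phi)\}$. The \emph{full} calculus $\lc$ has all nine rules. The \emph{restricted} calculus $\lcm$ lacks \rl{CaseCase}.

A term is \emph{defined} if it has no subterm $\theta\cdot\co c$ with $\co c\notin\dom(\theta)$. It is \emph{perfectly normalising} for a set of rules if it has no infinite reduction and all its reducts, itself included, are defined.

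\subsection{Evaluation contexts}

We write $\pi$ for a list of terms and $t\pi$ for the iterated application. We write $\Theta=\theta_1;\dots;\theta_k$ for a list of bindings, $|\Theta|=k$ for its length, and $\Theta[t]=\theta_k\cdot(\cdots(\theta_1\cdot t))$. Thus $(\theta;\Theta)[t]=\Theta[\theta\cdot t]$. The empty list is $\varepsilon$. \emph{Evaluation contexts} are given by
\[
E::=\Box\mid Eu\mid\theta\cdot E .
\]
Let $\Theta_E$ and $\pi_E$ list the bindings and the arguments of $E$, from the hole outwards. Then $E[t]$ reduces to $\Theta_E[t]\,\pi_E$ by \rl{CaseApp}. Every term is uniquely of the form $E[h]$, where the \emph{head} $h$ is a variable, a constructor, $\dai$ or an abstraction.

\section{Type systems}\label{sec:types}

\subsection{An informal presentation}

Let $\delta=\lambda x.xx$. The term
\[
\{\co d\mapsto\delta\}\cdot(\{\co c\mapsto\co d;\ \co c'\mapsto\co d\,\delta\}\cdot x)
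\]
is typable in $\sP$, but \rl{CaseCase} turns its branch $\co c'$ into a term that reduces to $\delta\delta$~\cite[Section~3.1]{Pet11}. The reason is that $\sP$ types the inner binding by one branch and forgets the type of the other.

The natural repair is the rule of ML, where all branches have a common result type, typically a union. But a term of type $T\cup U$ may then show a branch of type $T$ \emph{and} a branch of type $U$ to the same outer case. It can no longer be treated as having either type $T$ or type $U$. One solution is to give up the rules that reason in this way, which leads to $\sU$. The other is to leave $T\cup U$ its original meaning and to give such a term a new type $\md(T\cup U)$, which leads to $\sPo$.

\subsection{The formal systems}

\paragraph{The system $\sP$~\cite{Pet11}.}
There are ordinary type variables $X$ and data type variables $\alpha$, and $\nu$ stands for either kind. Each constructor $\co c$ has a type constant $\tc c$. Types and data types are
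\begin{align*}
T,U&::=X\mid D\mid T\to U\mid T\cup U\mid T\cap U\mid\forall\nu.T\mid\exists\nu.T,\\
D&::=\alpha\mid\tc c\mid DT\mid D\cup D'\mid D\cap D'\mid\forall\nu.D\mid\exists\nu.D.
\end{align*}
Only data types are substituted for $\alpha$. We abbreviate $U_1\to\dots\to U_n\to T$ by $\vec U\to T$, and $\tc c\,U_1\dots U_n$ by $\tc c\vec U$, where $n\ge0$. The set of free type variables is written $\tv(-)$.

In the typing rules, $M$ is a term or a binding and $\theta=\{\co c_i\mapsto u_i\mid 1\le i\le n\}$.\footnote{In~\cite{Pet11} the side condition of $\tr{Exist}$ is printed as $\nu\notin\tv(U)$. We read it with the usual requirement $\nu\notin\tv(\Gamma)$ as well, which the adequacy proof given there needs.} The marks $\dagger$ will be used to define $\sU$.
\begin{gather*}
\tr{Init}\,\frac{x:T\in\Gamma}{\Gamma\vdash x:T}\qquad
\tr{False}\,\frac{}{\Gamma\vdash\dai:T}\qquad
\tr{Constr}\,\frac{}{\Gamma\vdash\co c:\tc c}\qquad
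{\to}\tr{intro}\,\frac{\Gamma,x:T\vdash t:U}{\Gamma\vdash\lambda x.t:T\to U}\\[4pt]
{\to}\tr{elim}\,\frac{\Gamma\vdash t:T\to U\quad\Gamma\vdash u:T}{\Gamma\vdash tu:U}\qquad
\tr{case}\,\frac{\Gamma\vdash t:\vec U\to T\quad\Gamma\vdash\theta:T\to T'}{\Gamma\vdash\theta\cdot t:\vec U\to T'}\\[4pt]
\tr{Cb}\,\frac{(\Gamma\vdash u_i:\vec U_i\to T_i)_{i=1}^n}{\Gamma\vdash\theta:\tc c_j\vec U_j\to T_j}\,(1\le j\le n)\qquad
\tr{Cb}_\bot\,\frac{(\Gamma\vdash u_i:T_i)_{i=1}^n}{\Gamma\vdash\theta:(\forall\alpha.\alpha)\to\forall X.X}\\[4pt]
\tr{Univ}\,\frac{\Gamma\vdash M:T\quad\nu\notin\tv(\Gamma)}{\Gamma\vdash M:\forall\nu.T}\qquad
\tr{Inter}\,\frac{\Gamma\vdash M:T\quad\Gamma\vdash M:U}{\Gamma\vdash M:T\cap U}\qquad
\tr{Subs}\,\frac{\Gamma\vdash M:T\quad T\sub U}{\Gamma\vdash M:U}\\[4pt]
\tr{Exist}^\dagger\,\frac{\Gamma,x:T\vdash M:U\quad\nu\notin\tv(\Gamma,U)}{\Gamma,x:\exists\nu.T\vdash M:U}\qquad
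\tr{Union}^\dagger\,\frac{\Gamma,x:T_1\vdash M:U\quad\Gamma,x:T_2\vdash M:U}{\Gamma,x:T_1\cup T_2\vdash M:U}
\end{gather*}
Sub-typing is the least preorder $\sub$ that satisfies the following conditions.
\begin{itemize}
\item $T\cup U$ is a least upper bound, and $T\cap U$ a greatest lower bound, of $T$ and $U$.
\item $\forall\nu.T\sub T\{\nu\leftarrow U\}\sub\exists\nu.T$. If $\nu\notin\tv(T)$, then $T\sub U$ implies $T\sub\forall\nu.U$, and $U\sub T$ implies $\exists\nu.U\sub T$.
\item $T\to U$ is antitone in $T$ and monotone in $U$, and $DT$ is monotone in $D$ and in $T$.
\item The axioms below hold, for finite non-empty families.
\end{itemize}
{\small
\[
\begin{array}{ll@{\quad}ll}
\tr{Data}&D\sub T\to DT&
\tr{Constr}^\dagger&\tc c\vec T\cap\tc d\vec U\sub\forall\alpha.\alpha\quad(\co c\ne\co d)\\
\tr{App}/{\cap}^\dagger&\bigcap D_iT_i\sub(\bigcap D_i)(\bigcap T_i)&
\tr{App}/\forall^\dagger&\forall\nu.DT\sub(\forall\nu.D)(\forall\nu.T)\\
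{\to}/{\cap}&\bigcap(T_i\to U_i)\sub\bigcap T_i\to\bigcap U_i&
{\to}/\forall&\forall\nu.(T\to U)\sub(\forall\nu.T)\to\forall\nu.U\\
{\to}/{\cup}^\dagger&\bigcap(T_i\to U_i)\sub\bigcup T_i\to\bigcup U_i&
{\to}/\exists^\dagger&\forall\nu.(T\to U)\sub(\exists\nu.T)\to\exists\nu.U\\
{\cup}/\tr{AppR}^\dagger&D(\bigcup T_i)\sub\bigcup DT_i&
\exists/\tr{AppR}^\dagger&D(\exists\nu.T)\sub\exists\nu.DT\quad(\nu\notin\tv(D))\\
{\cup}/\tr{AppL}&(\bigcup D_i)T\sub\bigcup D_iT&
\exists/\tr{AppL}&(\exists\nu.D)T\sub\exists\nu.DT\quad(\nu\notin\tv(T))\\
{\cup}/\forall&\forall\nu.(T\cup U)\sub(\forall\nu.T)\cup U&
\exists/{\cap}&(\exists\nu.T)\cap U\sub\exists\nu.(T\cap U)
\end{array}
\]}%
The last two axioms require $\nu\notin\tv(U)$. By convention, an empty union of data types is $\forall\alpha.\alpha$. A term $t$ is \emph{typable} if $\Gamma\vdash t:T$ for some $\Gamma$ and $T$.

\paragraph{The system $\sPo$.}
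We add a type $\md T$, which is not a data type, with the sub-typing rules
\[
T\sub\md T,\qquad\frac{T\sub\md U}{\md T\sub\md U},\qquad\md(T\to U)\sub T\to\md U .
\]
All rules of $\sP$ are kept, except that $\tr{Cb}$ and $\tr{Cb}_\bot$ are replaced by
\[
\tr{Cb}^\circ\,\frac{(\Gamma\vdash u_i:\vec U_i\to\md T)_{i=1}^n}{\Gamma\vdash\theta:\tc c_j\vec U_j\to\md T}\qquad
\tr{Cb}^\circ_\bot\,\frac{(\Gamma\vdash u_i:\vec U_i\to\md T)_{i=1}^n}{\Gamma\vdash\theta:(\forall\alpha.\alpha)\to\md T}\qquad
\tr{Lift}\,\frac{\Gamma\vdash\theta:T\to\md U}{\Gamma\vdash\theta:\md T\to\md U}.
\]
Note that $\tr{Lift}$ applies to bindings only.

\paragraph{The system $\sU$.}
Its types are those of $\sP$. We delete the rules marked $\dagger$, and we replace $\tr{Cb}$ and $\tr{Cb}_\bot$ by
\[
\tr{ML}\,\frac{(\Gamma\vdash\theta_{\co d_j}:\vec U_j\to T)_{j\in J}}{\Gamma\vdash\theta:\big(\bigcup_{j\in J}\tc d_j\vec U_j\big)\to T}
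\qquad J\text{ finite},\quad\{\co d_j\mid j\in J\}=\dom(\theta).
\]
A constructor may occur several times among the $\co d_j$.

Both new systems refine $\sP$. Erasing $\md$ turns a derivation of $\sPo$ into one of $\sP$. The rule $\tr{ML}$ is derivable in $\sP$ from $\tr{Cb}$, $\tr{Inter}$ and ${\to}/{\cup}$, or from $\tr{Cb}_\bot$ if $J$ is empty.

\paragraph{Recursive types.}
Each of the three systems may be extended with types $\mu X.T$ and data types $\mu\alpha.D$, where the bound variable occurs only positively, that is, on the left of an even number of arrows. The rules say that $\mu\nu.T$ and $T\{\nu\leftarrow\mu\nu.T\}$ are sub-types of each other, and that $T\{\nu\leftarrow U\}\sub U$ implies $\mu\nu.T\sub U$. We prove soundness with this extension and completeness without it.

\subsection{Typing case bindings}

Put $\bot=\forall X.X$ and $\Delta=\bot\to\bot$. Then $\delta$ has type $\Delta$, and hence type $\bot\to T$ for every $T$.

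\begin{exa}
Let $\theta$ be the predecessor binding of the introduction. In $\sU$, with $\mathit{nat}=\mu\alpha.(\tc 0\cup\tc S\alpha)$, the rule $\tr{ML}$ gives $\theta:\mathit{nat}\to\mathit{nat}$. In $\sPo$, take $\mathit{nat}=\mu X.\md(\tc 0\cup\tc SX)$. Then $\tr{Cb}^\circ$ gives $\theta$ the types $\tc 0\to\mathit{nat}$ and $\tc S\,\mathit{nat}\to\mathit{nat}$. We conclude by $\tr{Inter}$, ${\to}/{\cup}$ and $\tr{Lift}$.
\end{exa}

\begin{exa}
The term $(\{\co a\mapsto\lambda x.x;\ \co b\mapsto\delta\}\cdot\co a)\,\delta$ is perfectly normalising, although its second branch would diverge on the argument $\delta$. In $\sU$ the binding has type $(\tc a\Delta\cup\tc b\bot)\to\Delta$. Moreover $\co a:\Delta\to\tc a\Delta$ by $\tr{Data}$. So the case construct has type $\Delta\to\Delta$, and the term has type $\Delta$. The argument has been charged to the selected constructor only.
\end{exa}

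The next proposition explains why $\sPo$ needs its modality in order to keep all the rules of $\sP$.

\begin{prop}\label{prop:sharp}
If any one of $\tr{Union}$, ${\to}/{\cup}$, ${\cup}/\tr{AppR}$, $\tr{Exist}$, ${\to}/\exists$, $\tr{App}/{\cap}$ is added to $\sU$, then some typable term has an infinite reduction in $\lc$.
\end{prop}
\begin{proof}
Let $\phi=\{\co c\mapsto\co e;\ \co d\mapsto\delta\}$ and $g=\lambda z.(\phi\cdot z)$. By $\tr{ML}$ we have $\phi:(\tc c\cup\tc d\bot)\to\tc e$, so $g:\tc c\to\tc e$. Note that $\phi\cdot(\co d\,\delta)\to^*\delta\delta$.

\emph{Unions.} The term $s=\{\co a\mapsto\co c;\ \co b\mapsto\co d\,\delta\}\cdot\co a$ has type $S=\tc c\cup\tc d\Delta$. The binding $\theta=\{\co c\mapsto g;\ \co d\mapsto\lambda yz.\co e\}$ has type $(\tc c\,\tc c\cup\tc d\Delta(\tc d\Delta))\to\tc e$. So $\theta\cdot(xx):\tc e$, both under $x:\tc c$ and under $x:\tc d\Delta$. Either $\tr{Union}$ or ${\to}/{\cup}$ then gives $f=\lambda x.(\theta\cdot(xx))$ the type $S\to\tc e$. But
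\[
fs\to\theta\cdot(ss)\to\theta\cdot(\co c\,s)\to^*\phi\cdot s\to\{\co a\mapsto\phi\cdot\co c;\ \co b\mapsto\phi\cdot(\co d\,\delta)\}\cdot\co a .
\]
Next, $\tr{ML}$ gives $\{\co p\mapsto f\}:(\tc p\,\tc c\cup\tc p(\tc d\Delta))\to\tc e$. So ${\cup}/\tr{AppR}$ types $\{\co p\mapsto f\}\cdot(\co p\,s)$, which reduces to $fs$.

\emph{Existentials.} Let $F=\tc pX(X\to\tc e)$. The term $s'=\{\co a\mapsto\co p\,\co c\,g;\ \co b\mapsto\co p\,(\co d\,\delta)(\lambda z.\co e)\}\cdot\co a$ has type $\exists X.F$. With $\theta_i=\{\co p\mapsto\lambda y_1y_2.y_i\}$ we have $x:F\vdash(\theta_2\cdot x)(\theta_1\cdot x):\tc e$. Either $\tr{Exist}$ or ${\to}/\exists$ then types $(\lambda x.(\theta_2\cdot x)(\theta_1\cdot x))\,s'$. This term reduces to $\phi\cdot(\theta_1\cdot s')$. After two \rl{CaseCase} steps, the branch $\co b$ reduces to $\phi\cdot(\co d\,\delta)$.

\emph{Intersections.} The term $r=\{\co b\mapsto\co c\,\delta\}\cdot\dai$ has types $\tc c\Delta$ and $\tc c\Delta\bot$, since its branch has types $\tc c\Delta$ and $\bot\to\tc c\Delta\bot$. By $\tr{App}/{\cap}$ it has type $(\tc c\cap\tc c\Delta)(\Delta\cap\bot)\sub\tc c\bot$. So $\{\co c\mapsto\delta\}\cdot r$ is typable, and it reduces to $\{\co b\mapsto\delta\delta\}\cdot\dai$.
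\end{proof}

\section{Perfect normalisation and head expansion}\label{sec:exp}

From now on we fix one of the two calculi, and we speak of the \emph{full case} or the \emph{restricted case} where they differ.

\subsection{Case-commutation normal form}

Let $\to_c$ be reduction by \rl{CaseApp} and \rl{CaseLam}. It is terminating and confluent~\cite[Sections~1.2 and~4.1]{Pet11}. We write $\nf t$ for the normal form, and extend this notation to bindings and lists. Terms with the same normal form are called \emph{$c$-convertible}. If $a$ is a variable, a constructor or $\dai$, and $x\notin\fv(\Theta)$, then
\begin{equation}\label{eq:nf}
\nf(\Theta[a])=(\nf\Theta)[a],\qquad
\nf(\Theta[\lambda x.s])=\lambda x.\nf(\Theta[s]),\qquad
\nf(\Theta[su])=\nf(\Theta[s])\,\nf u .
\end{equation}
By induction on $s$, there are a term $s^\bullet$ and a context $K_s$, built from abstractions and applications to arguments, such that
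\begin{equation}\label{eq:block}
\nf(\Theta[s])=K_s\big[(\nf\Theta)[s^\bullet]\big]\qquad\text{for every }\Theta .
\end{equation}
As usual, the bound variables of $s$ are chosen outside $\fv(\Theta)$. For a case construct, take $K_{\theta\cdot s}=K_s$ and $(\theta\cdot s)^\bullet=\nf\theta\cdot s^\bullet$. The other cases are given by~\eqref{eq:nf}.

As in~\cite{Pet11}, we want to simulate reductions on these normal forms. The Daimon needs some care: $\theta\cdot(\dai u)\to\theta\cdot\dai$, but $(\theta\cdot\dai)u$ does not reduce to $\theta\cdot\dai$. We therefore use a larger reduction $\rhd$, in which \rl{AppDai} and \rl{LamDai} are generalised to
\[
\Theta[\dai]\,u\ \rhd\ \Theta[\dai],\qquad\lambda x.\Theta[\dai]\ \rhd\ \Theta[\dai]\quad(x\notin\fv(\Theta)),
\]
and the other rules of the chosen calculus are unchanged.

Let $\N$ be the set of terms that are perfectly normalising for $\rhd$. They are also perfectly normalising for $\to$. For $t\in\N$, let $\ell(t)$ be the length of the longest $\rhd$-reduction from $t$. The set $\N$ is closed under reducts and subterms, and it contains every defined term whose one-step reducts all lie in $\N$. Substitution preserves $\rhd$-steps and match failures, so
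\begin{equation}\label{eq:anti}
t[x:=u]\in\N\quad\text{implies}\quad t\in\N\ \text{ and }\ \ell(t)\le\ell(t[x:=u]).
\end{equation}

\begin{lem}\label{lem:sim}
If $t\rhd t'$ by a rule other than \rl{CaseApp} and \rl{CaseLam}, then $\nf(\Theta[t])\rhd^+\nf(\Theta[t'])$ for every $\Theta$.
\end{lem}
\begin{proof}
We use induction on $t$, and we may assume that $\Theta=\nf\Theta$. It is enough to reach, in at least one step, a term that is $c$-convertible with $\Theta[t']$. Suppose first that the step is at the root.
\begin{itemize}
\item For \rl{AppLam}, $\nf(\Theta[(\lambda x.s)u])=(\lambda x.\nf(\Theta[s]))\,\nf u\rhd\nf(\Theta[s])[x:=\nf u]$. This term is $c$-convertible with $\Theta[s[x:=u]]$.
\item For \rl{LamApp}, $\nf(\Theta[\lambda x.sx])=\lambda x.(\nf(\Theta[s])\,x)\rhd\nf(\Theta[s])$.
\item If $t$ is $\Phi[\dai]u$ or $\lambda x.\Phi[\dai]$, put $r=\Theta[(\nf\Phi)[\dai]]$. Then $\nf(\Theta[t])$ is $r\,\nf u$ or $\lambda x.r$, and it reduces to $r$ by the same generalised rule.
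\item For \rl{CaseCons} and \rl{CaseDai}, $\nf(\Theta[\theta\cdot a])=\Theta[\nf\theta\cdot a]$, and the same rule applies.
\item For \rl{CaseCase}, equation~\eqref{eq:block} gives
\[
\nf(\Theta[\theta\cdot(\phi\cdot s)])=K_s[\Theta[\nf\theta\cdot(\nf\phi\cdot s^\bullet)]]\rhd K_s[\Theta[(\nf\theta\circ\nf\phi)\cdot s^\bullet]].
\]
The last term reduces by $\to_c$ to $K_s[\Theta[\nf(\theta\circ\phi)\cdot s^\bullet]]=\nf(\Theta[(\theta\circ\phi)\cdot s])$.
\end{itemize}
For a step inside an abstraction or an application, use~\eqref{eq:nf} and the induction hypothesis. For a step inside $s$ in $t=\theta\cdot s$, use the induction hypothesis with the list $\theta;\Theta$. For a step from $\theta$ to $\theta'$ in $t=\theta\cdot s$, the induction hypothesis gives $\nf\theta\rhd^+\nf\theta'$, and we conclude by~\eqref{eq:block}.
\end{proof}

\begin{cor}\label{cor:conv}
If $t$ and $t'$ are $c$-convertible, then $t\in\N$ if and only if $t'\in\N$.
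\end{cor}
\begin{proof}
It suffices to show that $\nf t\in\N$ implies $t\in\N$. An infinite reduction from $t$ would have infinitely many steps outside $\to_c$, and Lemma~\ref{lem:sim} would map it to an infinite reduction from $\nf t$. If $t\rhd^*s$, then $\nf t\rhd^*\nf s$, so $\nf s$ is defined. Since $\to_c$ never removes a match failure, $s$ is defined too.
\end{proof}

\subsection{Expansion lemmas}

Call $\Theta$ \emph{safe} if $\Theta[z]\in\N$ for a fresh variable $z$, and put $\ell(\Theta)=\ell(\Theta[z])$. A step from $\Theta[z]$ either reduces a branch or, in the full case, composes two adjacent bindings. We write such a step $\Theta\rhd\Theta'$. It gives $\Theta[t]\rhd\Theta'[t]$ for every $t$.

By~\eqref{eq:anti}, $\Theta$ is safe as soon as $\Theta[t]\in\N$ for some $t$. In particular, if $\theta;\Theta$ is safe, then $\Theta$ is safe and $\ell(\Theta)\le\ell(\theta;\Theta)$. In the restricted case, $\Theta$ is safe exactly when all its branches are in $\N$.

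\begin{lem}\label{lem:exp}
Let $\pi$ be a list of terms of $\N$.
\begin{enumerate}
\item If $\Theta$ is safe, then $\Theta[\dai]\pi\in\N$.
\item If $u\in\N$ and $t[x:=u]\pi\in\N$, then $(\lambda x.t)u\pi\in\N$.
\item If $\theta;\Theta$ is safe, $\co c\in\dom(\theta)$ and $\Theta[\theta_{\co c}]\pi\in\N$, then $\Theta[\theta\cdot\co c]\pi\in\N$.
\item If $\Theta$ is safe and $\Theta[\theta_{\co d}]\in\N$ for every $\co d\in\dom(\theta)$, then $\theta;\Theta$ is safe.
\end{enumerate}
\end{lem}
\begin{proof}
In each item the term under consideration is defined, so we only examine its one-step reducts. Let $\ell(\pi)$ be the sum of $\ell(v)+1$ over the terms $v$ of $\pi$.

(1) Use induction on $\ell(\Theta)+|\Theta|+\ell(\pi)$. A step reduces $\Theta$, reduces a term of $\pi$, deletes the first binding, or deletes the first argument. Each of these preserves the hypotheses and decreases the measure.

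(2) We have $t\in\N$ by~\eqref{eq:anti}. Use induction on $\ell(t)+\ell(u)+\ell(\pi)$, which handles the steps inside $t$, $u$ and $\pi$. An \rl{AppLam} or \rl{LamApp} step at the head gives $t[x:=u]\pi$. A generalised \rl{LamDai} step at the head requires $t=\Phi[\dai]$ and gives $\Phi[\dai]u\pi$, which is in $\N$ by~(1).

(3) Use induction on $\ell(\theta;\Theta)+\ell(\pi)$. The \rl{CaseCons} step gives $\Theta[\theta_{\co c}]\pi$. A step in $\pi$ preserves the hypotheses. So does a step $\theta;\Theta\rhd\theta';\Theta'$, because $\dom(\theta')=\dom(\theta)$ and $\Theta'[\theta'_{\co c}]$ is either $\Theta[\theta_{\co c}]$ or a reduct of it.

(4) Use induction on $\ell(\Theta)+|\Theta|+\sum_{\co d}\ell(\Theta[\theta_{\co d}])$. A step inside $\theta$ or inside $\Theta$ preserves the hypotheses and decreases the measure. The remaining possibility is that $\Theta=\phi;\Theta'$ and the reduct is $(\phi\circ\theta);\Theta'$. Then $\Theta'$ is safe, $\ell(\Theta')\le\ell(\Theta)$ and $|\Theta'|<|\Theta|$. Moreover $\Theta'[(\phi\circ\theta)_{\co d}]=\Theta[\theta_{\co d}]$ for every $\co d$. So the induction hypothesis applies.
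\end{proof}

Call a context $E$ \emph{safe} if $E[\dai]\in\N$. By Corollary~\ref{cor:conv} and Lemma~\ref{lem:exp}(1), this means that $\Theta_E$ is safe and that the terms of $\pi_E$ are in $\N$. Hence $E$ is safe as soon as $E[t]\in\N$ for some $t$.

The next lemma is the key to the full case. Its point is that the lists $\pi_{\co d}$ are arbitrary.

\begin{lem}\label{lem:key}
Let $E$ be safe. Assume that for each $\co d\in\dom(\theta)$ there is a list $\pi_{\co d}$ with $E[\theta_{\co d}\,\pi_{\co d}]\in\N$. Then $E[\theta\cdot\Box]$ is safe. Moreover, if $\co c\in\dom(\theta)$ and $E[\theta_{\co c}\,\pi]\in\N$, then $E[\theta\cdot(\co c\,\pi)]\in\N$.
\end{lem}
\begin{proof}
The term $E[\theta_{\co d}\,\pi_{\co d}]$ reduces to $\Theta_E[\theta_{\co d}]\,\pi_{\co d}\,\pi_E$, so $\Theta_E[\theta_{\co d}]\in\N$. By Lemma~\ref{lem:exp}(4), $\theta;\Theta_E$ is safe, which proves the first claim. If $E[\theta_{\co c}\,\pi]\in\N$, then $\Theta_E[\theta_{\co c}]\,\pi\,\pi_E\in\N$. So $\Theta_E[\theta\cdot\co c]\,\pi\,\pi_E\in\N$ by Lemma~\ref{lem:exp}(3), and this term is $c$-convertible with $E[\theta\cdot(\co c\,\pi)]$.
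\end{proof}

\section{Reducibility candidates}\label{sec:cand}

\subsection{Head equivalence}

Let $\approx$ be the least equivalence relation on terms such that, for every $E$ and every $u\in\N$,
\[
E[\theta\cdot(st)]\approx E[(\theta\cdot s)t],\qquad
E[(\lambda x.t)u]\approx E[t[x:=u]],\qquad
E[\dai u]\approx E[\dai].
\]
\emph{In the restricted case only}, we also require, whenever all branches of $\theta$ are in $\N$,
\[
E[\theta\cdot\co c]\approx E[\theta_{\co c}]\quad(\co c\in\dom(\theta)),\qquad E[\theta\cdot\dai]\approx E[\dai].
\]
Clearly $t\approx t'$ implies $E[t]\approx E[t']$.

\begin{lem}\label{lem:approx}
\begin{enumerate}
\item If $t\approx t'$, then $t\in\N$ if and only if $t'\in\N$.
\item No data structure is equivalent to $\dai$ or to a different data structure.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In each generating pair the left side reduces to the right side. So assume that the right side is in $\N$. The first pair is covered by Corollary~\ref{cor:conv}. The two sides of the second pair are $c$-convertible with $(\lambda x.\Theta_E[t])u\pi_E$ and $(\Theta_E[t])[x:=u]\pi_E$, so Lemma~\ref{lem:exp}(2) applies. The third pair follows from Lemma~\ref{lem:exp}(1). For the last two pairs, $\theta;\Theta_E$ is safe because we are in the restricted case, and we use Lemma~\ref{lem:exp}(3) and~(1).

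(2) To a term $E[h]$ with head $h$, associate the state $(h,\Theta_E,\pi_E)$. Consider the deterministic machine that moves from $(\lambda x.t,\Theta,u\pi)$ to the state of $\Theta[t[x:=u]]\pi$, and from $(\co c,\theta;\Theta,\pi)$ to the state of $\Theta[\theta_{\co c}]\pi$ if $\co c\in\dom(\theta)$. Say that a term \emph{returns} $\co c\,\pi$ if the machine, started from its state, reaches $(\co c,\varepsilon,\pi)$.

In each generating pair, the two sides have the same state, or have consecutive states, or both have head $\dai$. So equivalent terms return the same data structure or both return none. A data structure returns itself, and $\dai$ returns nothing.
\end{proof}

\subsection{Candidates and their operators}

A \emph{candidate} is a subset of $\N$ that contains $\dai$ and is closed under $\approx$. A \emph{data candidate} is a candidate each of whose elements is equivalent to $\dai$ or to a data structure. Both families are closed under non-empty unions and intersections, and both are complete lattices. Their common least element is the class of $\dai$.

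For a set $V$ of data structures in $\N$, let $\overline V$ be the closure of $V\cup\{\dai\}$ under $\approx$. For a data candidate $\D$, let $\Val(\D)$ be the set of data structures in $\D$. By Lemma~\ref{lem:approx}, the maps $V\mapsto\overline V$ and $\Val$ are inverse bijections. They preserve inclusion, and non-empty unions and intersections.

For a set $S$ of terms, let $S^\perp=\{E\mid E[t]\in\N\text{ for all }t\in S\}$. For a set $\mathcal E$ of contexts, let $\mathcal E^\perp=\{t\mid E[t]\in\N\text{ for all }E\in\mathcal E\}$. If $\mathcal E$ consists of safe contexts and contains $\Box$, then $\mathcal E^\perp$ is a candidate by Lemma~\ref{lem:approx}(1).

Given candidates $\A,\B$ and a data candidate $\D$, define
\[
\A\to\B=\{t\mid tu\in\B\text{ for all }u\in\A\},\qquad
\D\A=\overline{\{vu\mid v\in\Val(\D),\ u\in\A\}},\qquad
\md\A=\A^{\perp\perp}.
\]
The first set is a candidate: $t\dai\in\N$ implies $t\in\N$, we have $\dai u\approx\dai$ for $u\in\A$, and $t\approx t'$ implies $tu\approx t'u$. The second is a data candidate, since a data structure with arguments in $\N$ is in $\N$. The third is a candidate that contains $\A$, and $(\md\A)^\perp=\A^\perp$.

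For a binding $\theta$, put $\hat\theta=\lambda x.(\theta\cdot x)$ with $x$ fresh. Since $\hat\theta\,t\approx\theta\cdot t$ for $t\in\N$,
\begin{equation}\label{eq:hat}
\hat\theta\in\A\to\B\quad\iff\quad\theta\cdot t\in\B\ \text{ for all }t\in\A .
\end{equation}

\section{Reducibility models}\label{sec:model}

\subsection{Modelling types}

We interpret $\sP$ in the restricted case and $\sPo$ in the full case. A valuation $\rho$ maps each $X$ to a candidate and each $\alpha$ to a data candidate. The interpretation $[T]_\rho$ is defined by induction on $T$.
\begin{itemize}
\item $[\nu]_\rho=\rho(\nu)$ and $[\tc c]_\rho=\overline{\{\co c\}}$.
\item Arrow, application and $\md$ are the operators of Part~\ref{sec:cand}.
\item $\cup$ and $\cap$ are union and intersection of sets. So are $\exists\nu$ and $\forall\nu$, taken over all values of $\nu$.
\item $\mu\nu$ is the least fixed point in the lattice of values of $\nu$. It exists because the interpretation is monotone in positive variables and antitone in negative ones.
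\end{itemize}
Types denote candidates, data types denote data candidates, and $[T\{\nu\leftarrow U\}]_\rho=[T]_{\rho,\nu\mapsto[U]_\rho}$. We omit $\rho$ when it is fixed. Note that $[\forall\alpha.\alpha]$ is the class of $\dai$, and that
\begin{equation}\label{eq:val}
\Val([\tc c\,U_1\dots U_n])=\{\co c\,u_1\dots u_n\mid u_i\in[U_i]\}.
\end{equation}

\begin{lem}\label{lem:sub}
If $T\sub U$, then $[T]_\rho\subseteq[U]_\rho$ for every $\rho$.
\end{lem}
\begin{proof}
We use induction on the derivation. The lattice, quantifier and monotonicity rules are immediate. So are ${\cup}/\forall$, $\exists/{\cap}$ and the four axioms that distribute an arrow, since they hold for arbitrary sets. The rules for $\mu$ follow from the Knaster--Tarski theorem.

The map $(v,u)\mapsto vu$ identifies $\Val(\D\A)$ with $\Val(\D)\times\A$. The six axioms that distribute an application therefore express that a Cartesian product commutes with intersections, and with unions in each factor. The axiom $\tr{Constr}$ follows from~\eqref{eq:val}. For $\tr{Data}$, let $t\in\D$ and $u\in\A$. Either $t\approx v\in\Val(\D)$ and $tu\approx vu$, or $t\approx\dai$ and $tu\approx\dai$. In both cases $tu\in\D\A$.

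The first two rules for $\md$ hold because biorthogonality is a closure operator. For the third, let $t\in\md(\A\to\B)$, $u\in\A$ and $E\in\B^\perp$. Then $E[\Box u]\in(\A\to\B)^\perp$, so $E[tu]\in\N$. Hence $tu\in\md\B$.
\end{proof}

\subsection{Adequacy}

A substitution $\gamma$ \emph{satisfies} $\Gamma$ under $\rho$ if $\gamma(x)\in[T]_\rho$ for every $x:T$ in $\Gamma$. A judgement $\Gamma\vdash t:T$ is \emph{valid} if $t\gamma\in[T]_\rho$ for all such $\rho$ and $\gamma$. A judgement about a binding $\theta$ is valid if the same judgement about $\hat\theta$ is.

\begin{prop}\label{prop:adeq}
The judgements derivable in $\sP$ are valid in the restricted case. Those derivable in $\sPo$ are valid in the full case.
\end{prop}
\begin{proof}
We use induction on the derivation. The rules $\tr{Init}$, $\tr{False}$, $\tr{Constr}$, ${\to}\tr{elim}$, $\tr{Univ}$ and $\tr{Inter}$ are immediate, and $\tr{Subs}$ is Lemma~\ref{lem:sub}. The rule ${\to}\tr{intro}$ holds because $(\lambda x.t)u\approx t[x:=u]$ for $u\in\N$. For $\tr{Union}$, a substitution that satisfies the context of the conclusion satisfies that of one premise. For $\tr{Exist}$, it satisfies the context of the premise after a change in the value of $\nu$, which affects neither $\Gamma$ nor $U$.

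In the remaining cases we leave $\gamma$ implicit and use~\eqref{eq:hat}.
\begin{itemize}
\item $\tr{case}$. If $\vec u\in[\vec U]$, then $t\vec u\in[T]$, so $(\theta\cdot t)\vec u\approx\theta\cdot(t\vec u)\in[T']$.
\item $\tr{Cb}$ and $\tr{Cb}_\bot$, in the restricted case. By the premises, all branches of $\theta$ are in $\N$. If $t\approx\dai$, then $\theta\cdot t\approx\dai$, which lies in every candidate. This settles $\tr{Cb}_\bot$. By~\eqref{eq:val}, any other $t\in[\tc c_j\vec U_j]$ is equivalent to some $\co c_j\vec v$ with $\vec v\in[\vec U_j]$. Then $\theta\cdot t\approx(\theta\cdot\co c_j)\vec v\approx u_j\vec v\in[T_j]$.
\item $\tr{Cb}^\circ$ and $\tr{Cb}^\circ_\bot$, in the full case. Let $E\in[T]^\perp$. This context is safe, and we must show that $E[\theta\cdot t]\in\N$ for each $t$ in the domain type. By the premises, $E[u_i\vec v]\in\N$ for every $i$ and every $\vec v\in[\vec U_i]$, in particular for $\vec v=\dai\dots\dai$. So Lemma~\ref{lem:key} applies. It gives $E[\theta\cdot\dai]\in\N$, and $E[\theta\cdot(\co c_j\vec v)]\in\N$ for all $\vec v\in[\vec U_j]$. Up to $\approx$, this covers every $t$ in $[\forall\alpha.\alpha]$ or in $[\tc c_j\vec U_j]$.
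\item $\tr{Lift}$. Let $E\in[U]^\perp$. The premise gives $E[\theta\cdot\Box]\in[T]^\perp$. So $E[\theta\cdot t]\in\N$ for every $t\in\md[T]$.\qedhere
\end{itemize}
\end{proof}

\subsection{A model without the modality}

For $\sU$ we work in the full case, and we interpret a type by the contexts that its terms must withstand. A \emph{test set} is a set of safe contexts that contains $\Box$. A \emph{data test set} also contains $\Box\pi$ for every list $\pi$ of terms of $\N$. Both families are closed under non-empty unions and intersections, and are complete lattices.

Valuations now map each $X$ to a test set and each $\alpha$ to a data test set. We define a test set $\|T\|$, and with it the candidate $|T|=\|T\|^\perp$, by
\begin{gather*}
\|\nu\|=\rho(\nu),\qquad\|\tc c\|=\{\co c\}^\perp,\qquad
\|DT\|=\{E\mid E[\Box u]\in\|D\|\text{ for all }u\in|T|\},\\
\|T\to U\|=\{\Box\}\cup\{E[\Box u]\mid u\in|T|,\ E\in\|U\|\}.
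\end{gather*}
The connectives $\cap$ and $\forall$ are interpreted by unions, $\cup$ and $\exists$ by intersections, and $\mu$ by the greatest fixed point. The contexts in these sets are safe, because $\dai\in|T|$ and $E[\dai u]\approx E[\dai]$ for $u\in\N$. By induction, $\|D\|$ is a data test set for every data type $D$. The definitions give
\begin{gather*}
|T\to U|=|T|\to|U|,\qquad|T\cap U|=|T|\cap|U|,\qquad|\forall\nu.T|=\textstyle\bigcap_\nu|T|,\\
\|\tc c\vec U\|=\{\co c\,\vec v\mid\vec v\in|\vec U|\}^\perp ,
\end{gather*}
and $\|\forall\alpha.\alpha\|$ is the set of all safe contexts. Validity is defined as before, with $|T|$ in place of $[T]$.

\begin{prop}\label{prop:adeqU}
The judgements derivable in $\sU$ are valid in this model.
\end{prop}
\begin{proof}
We first check that $T\sub U$ implies $\|U\|\subseteq\|T\|$, and hence $|T|\subseteq|U|$. The lattice, quantifier, monotonicity and fixed point rules hold as before, with inclusion reversed. The axioms ${\cup}/\forall$ and $\exists/{\cap}$ are distributive laws of sets. The axiom $\tr{Data}$ is the definition of $\|DT\|$. The two sides of ${\cup}/\tr{AppL}$ have the same test set, and so do those of $\exists/\tr{AppL}$. For ${\to}/{\cap}$, a test of the right side other than $\Box$ is $E[\Box u]$, where $u$ is in every $|T_i|$ and $E$ is in some $\|U_i\|$. It belongs to $\|T_i\to U_i\|$ for that $i$. The axiom ${\to}/\forall$ is treated in the same way.

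The typing rules other than $\tr{ML}$ are now handled as in Proposition~\ref{prop:adeq}. For $\tr{ML}$, let $E\in\|T\|$. The premises give $E[\theta_{\co d_j}\vec v]\in\N$ for all $j$ and all $\vec v\in|\vec U_j|$. Every constructor of $\dom(\theta)$ is some $\co d_j$, so Lemma~\ref{lem:key} applies. It shows that $E[\theta\cdot\Box]$ is safe and belongs to every $\|\tc d_j\vec U_j\|$. This context is thus a test of $\bigcup_j\tc d_j\vec U_j$, also when $J$ is empty. Therefore $\theta\cdot t\in|T|$ for every $t\in|\bigcup_j\tc d_j\vec U_j|$.
\end{proof}

\section{Completeness}\label{sec:compl}

\subsection{A syntax-directed system}

We first type perfectly normalising terms in an auxiliary system. Its types are defined by mutual induction. A \emph{type} $\sigma$ is a pair $\vec A\Rightarrow\kappa$. Here $\vec A$ is a possibly empty list of non-empty finite sets of types, which describes the arguments. The \emph{result} $\kappa$ is a possibly empty finite set of pairs $(\co c,\vec B)$, where $\vec B$ is again such a list. It describes the data structures that an outer case may meet.

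A context $\Gamma$ maps finitely many variables to non-empty finite sets of types. The rules are
\begin{gather*}
\frac{(\vec A\Rightarrow\kappa_0)\in\Gamma(x)\quad\kappa_0\subseteq\kappa}{\Gamma\Vdash x:\vec A\Rightarrow\kappa}\qquad
\frac{}{\Gamma\Vdash\dai:\sigma}\qquad
\frac{(\co c,\vec A)\in\kappa}{\Gamma\Vdash\co c:\vec A\Rightarrow\kappa}\qquad
\frac{\Gamma,x:A\Vdash t:\vec B\Rightarrow\kappa}{\Gamma\Vdash\lambda x.t:A\vec B\Rightarrow\kappa}\\[4pt]
\frac{\Gamma\Vdash t:A\vec B\Rightarrow\kappa\quad(\Gamma\Vdash u:\sigma)_{\sigma\in A}}{\Gamma\Vdash tu:\vec B\Rightarrow\kappa}\qquad
\frac{\Gamma\Vdash t:\vec A\Rightarrow\kappa'\quad\Gamma\Vdash\theta:\kappa'\leadsto\kappa}{\Gamma\Vdash\theta\cdot t:\vec A\Rightarrow\kappa}
\end{gather*}
where $\Gamma\Vdash\theta:\kappa'\leadsto\kappa$ stands for the following finite set of premises.
\begin{description}
\item[(live)] For each $(\co c,\vec B)\in\kappa'$, we have $\co c\in\dom(\theta)$ and $\Gamma\Vdash\theta_{\co c}:\vec B\Rightarrow\kappa$.
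\item[(dead)] Each branch of $\theta$ has some type in $\Gamma$. In the full case, this type must have result $\kappa$.
\end{description}

\begin{lem}\label{lem:struct}
\begin{enumerate}
\item A judgement depends only on the values of $\Gamma$ on the free variables of its subject, and it is preserved when these sets are enlarged. So finitely many typable terms are typable in a common context.
\item If $\Gamma\Vdash t:\vec A\Rightarrow\kappa$ and $\kappa\subseteq\kappa_1$, then $\Gamma\Vdash t:\vec A\Rightarrow\kappa_1$.
\item If every type of $t'$ in $\Gamma$ is a type of $t$, then every type of $E[t']$ in $\Gamma$ is a type of $E[t]$.
\item Every type of $(\theta\cdot t)u$ is a type of $\theta\cdot(tu)$. If $x\notin\fv(\theta)$, every type of $\lambda x.(\theta\cdot t)$ is a type of $\theta\cdot(\lambda x.t)$.
\item If $u$ is typable in $\Gamma$, then every type of $t[x:=u]$ in $\Gamma$ is a type of $(\lambda x.t)u$.
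\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) are inductions on the derivation, and (3) is an induction on $E$. For (4), the case rule acts only on the result, while the rules for application and abstraction act only on the list. They can therefore be permuted, using (1) to remove $x$ from the context of $\theta$.

For (5), take $x$ outside $\Gamma$. Let $A$ consist of one type of $u$ in $\Gamma$, together with all the types that the given derivation assigns to the substituted copies of $u$. By (1), $u$ has all these types in $\Gamma$. Replacing the derivations of these copies by the variable rule gives $t$ the required type in $\Gamma,x:A$. We conclude by the rules for abstraction and application.
\end{proof}

\subsection{Typing perfectly normalising terms}

Call \emph{principal} the rules \rl{AppLam}, \rl{CaseCons}, \rl{CaseApp} and \rl{CaseLam}, together with \rl{CaseCase} in the full case.

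\begin{prop}\label{prop:compl}
Every term that is perfectly normalising for the principal rules is typable in $\Vdash$.
\end{prop}
\begin{proof}
We use induction on the length of the longest principal reduction from $t$, and then on the size of $t$. All proper subterms and all one-step principal reducts of $t$ are thus typable, and we may use a common context $\Gamma$. Write $t=E[h]$ with $h$ a head.

If $t=E'[r]$ with $r$ a \rl{CaseApp} or \rl{CaseLam} redex, we conclude by Lemma~\ref{lem:struct}(3,4). Otherwise $t=\Theta[h]\,\pi$, and $\Theta$ is empty if $h$ is an abstraction. In a derivation for a term $s\pi$, the applications to $\pi$ leave the result unchanged and do not depend on it. By Lemma~\ref{lem:struct}(2) we may therefore enlarge the result of $s$.

\emph{Case 1: $h$ is an abstraction.} If $\pi$ is empty, apply the abstraction rule to a typing of the body. Otherwise apply Lemma~\ref{lem:struct}(3,5) to the head \rl{AppLam} step.

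\emph{Case 2: we are in the full case and $|\Theta|\ge2$.} Then $t=(\theta\cdot(\phi\cdot s))\pi$, and the reduct $((\theta\circ\phi)\cdot s)\pi$ is typable. Its derivation contains
\[
s:\vec A\Rightarrow\kappa'\qquad\text{and}\qquad\theta\circ\phi:\kappa'\leadsto\kappa .
\]
The branches of $\theta$ are typable. After enlarging $\kappa$, we may assume that each of them has a type with result $\kappa$.

The premises of $\theta\circ\phi:\kappa'\leadsto\kappa$, live and dead, are finitely many judgements $\theta\cdot\phi_{\co c_j}:\vec B_j\Rightarrow\kappa$. Each comes from $\phi_{\co c_j}:\vec B_j\Rightarrow\kappa_j$ and $\theta:\kappa_j\leadsto\kappa$, for some $\kappa_j$. Put $\kappa''=\bigcup_j\kappa_j$. By Lemma~\ref{lem:struct}(2), we have $\phi:\kappa'\leadsto\kappa''$. We also have $\theta:\kappa''\leadsto\kappa$: condition (live) holds for each element of each $\kappa_j$, and (dead) was arranged above, even if $\phi$ is empty. Hence $\theta\cdot(\phi\cdot s):\vec A\Rightarrow\kappa$, and $t$ is typable.

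In the remaining cases $h$ is not an abstraction, and $|\Theta|\le1$ if we are in the full case. Choose types $\sigma_1,\dots,\sigma_n$ for the terms of $\pi$, and put $\vec S=\{\sigma_1\}\dots\{\sigma_n\}$.

\emph{Case 3: $h$ is a variable or $\dai$.} Give $h$ the type $\vec S\Rightarrow\emptyset$, enlarging $\Gamma$ if necessary. In the restricted case, every binding of $\Theta$ has type $\emptyset\leadsto\emptyset$. In the full case, the only binding, if there is one, has type $\emptyset\leadsto\kappa$, where $\kappa$ is the union of the results of its branches. So $\Theta[h]$ has a type with list $\vec S$, and $t$ is typable.

\emph{Case 4: $h=\co c$ and $\Theta$ is empty.} Give $\co c$ the type $\vec S\Rightarrow\{(\co c,\vec S)\}$.

\emph{Case 5: $h=\co c$ and $\Theta=\theta;\Theta'$.} Since $t$ is defined, $\co c\in\dom(\theta)$. The reduct $\Theta'[\theta_{\co c}]\pi$ is typable, by a derivation that contains some $\theta_{\co c}:\vec A\Rightarrow\kappa$. In the restricted case $\theta$ satisfies (dead), because its branches are typable. In the full case $\Theta'$ is empty, so we may enlarge $\kappa$ until (dead) holds. Then
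\[
\co c:\vec A\Rightarrow\{(\co c,\vec A)\}\qquad\text{and}\qquad\theta:\{(\co c,\vec A)\}\leadsto\kappa .
\]
So $\theta\cdot\co c:\vec A\Rightarrow\kappa$, and this derivation can replace that of $\theta_{\co c}$.
\end{proof}

\begin{lem}\label{lem:embed}
A term typable in $\Vdash$ is typable in $\sP$ in the restricted case, and in both $\sPo$ and $\sU$ in the full case. Recursive types are not needed.
\end{lem}
\begin{proof}
Translate the auxiliary types by
\[
A^*=\bigcap_{\sigma\in A}\sigma^*,\qquad
\kappa^*=\bigcup_{(\co c,\vec B)\in\kappa}\tc c\vec B^*,\qquad
(\vec A\Rightarrow\kappa)^*=\vec A^*\to R_\kappa,
\]
where $R_\kappa=\kappa^*$ for $\sP$ and $\sU$, and $R_\kappa=\md\kappa^*$ for $\sPo$. We have $\kappa^*\sub R_\kappa$. Moreover $\kappa_0\subseteq\kappa$ implies $R_{\kappa_0}\sub R_\kappa$, also for empty $\kappa_0$, since $\kappa^*$ is a data type.

We show by induction that $\Gamma\Vdash t:\sigma$ implies $\Gamma^*\vdash t:\sigma^*$. Variables are handled by sub-typing, and $\dai$ by $\tr{False}$. For constructors, iterating $\tr{Data}$ gives $\tc c\sub\vec A^*\to\tc c\vec A^*$. Abstractions use ${\to}\tr{intro}$, and applications use $\tr{Inter}$ and ${\to}\tr{elim}$. For a case construct, it is enough by the rule $\tr{case}$ to derive $\theta:R_{\kappa'}\to R_\kappa$ from the translated premises of $\theta:\kappa'\leadsto\kappa$.
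\begin{itemize}
\item In $\sP$, for each $(\co c,\vec B)\in\kappa'$ the rule $\tr{Cb}$ gives $\theta:\tc c\vec B^*\to R_\kappa$. We use the live premise for $\co c$ and the dead premises for the other branches. Then $\tr{Inter}$ and ${\to}/{\cup}$ give $\theta:\kappa'^*\to R_\kappa$. If $\kappa'$ is empty, we use $\tr{Cb}_\bot$ and $\tr{Subs}$ instead.
\item In $\sPo$, all premises have result $R_\kappa=\md\kappa^*$. So the same derivation works with $\tr{Cb}^\circ$ and $\tr{Cb}^\circ_\bot$, and we finish with $\tr{Lift}$.
\item In $\sU$, apply $\tr{ML}$ to all the live and dead premises together. The union so obtained is a super-type of $\kappa'^*$, and we finish with $\tr{Subs}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Results}

\begin{thm}\label{thm:main}
Let $t$ be any term. The following statements hold with or without positive recursive types.
\begin{enumerate}
\item $t$ is typable in $\sP$ if and only if it is perfectly normalising for $\lcm$.
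\item $t$ is typable in $\sPo$ if and only if it is perfectly normalising for $\lc$.
\item $t$ is typable in $\sU$ if and only if it is perfectly normalising for $\lc$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the restricted case for (1), and the full case for (2) and (3). Suppose that $\Gamma\vdash t:T$. The substitution $\gamma$ that maps every variable of $\Gamma$ to $\dai$ satisfies $\Gamma$ under any valuation. So $t\gamma\in\N$ by Proposition~\ref{prop:adeq} or~\ref{prop:adeqU}, and $t\in\N$ by~\eqref{eq:anti}. Hence $t$ is perfectly normalising.

Conversely, a perfectly normalising term is perfectly normalising for the principal rules. It is typable by Proposition~\ref{prop:compl} and Lemma~\ref{lem:embed}.
\end{proof}

The theorem and its proof have the following immediate consequences.

\begin{cor}
Typability in $\sP$ is preserved by reduction in $\lcm$, and typability in $\sPo$ or $\sU$ is preserved by reduction in $\lc$. In either calculus, deleting \rl{LamApp}, \rl{AppDai}, \rl{LamDai} and \rl{CaseDai} does not change the set of perfectly normalising terms.
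\end{cor}

Since $\lc$ is confluent~\cite[Theorem~1]{AMR}, a term typable in $\sPo$ or $\sU$ has a unique normal form in the full calculus, and this normal form is defined. The separation theorem~\cite[Theorem~2]{AMR} is a statement about defined normal forms of the full calculus. It is therefore available for all these terms.

\section*{Conclusion}

Case composition is compatible with typing. All that is needed is a common result type for the branches of a binding, up to arguments, and this condition loses no perfectly normalising term. With one modality it coexists with all the other rules of Petit's system. That system itself is exact for the calculus without case composition.

\paragraph{Related works.}
The system $\sP$, the use of case-commutation normal forms and the notion of data candidate are due to Petit~\cite{Pet11}, who builds on Girard's method~\cite{GLT}. The ``only if'' part of Theorem~\ref{thm:main}(1), without recursive types, is her theorem. Our proof of it is independent, and the reduction $\rhd$ deals with a Daimon case that the simulation lemma of~\cite[Section~4.1]{Pet11} overlooks. Treating pending cases and pending arguments as two separate stacks is in the spirit of the continuation semantics in her thesis~\cite{PetTh}. Her later paper~\cite{Pet12} studies models of the untyped calculus.

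The characterisation of strong normalisation by intersection types goes back to Pottinger~\cite{Pot}, and Proposition~\ref{prop:compl} follows the usual plan of such proofs. Types that describe a whole stack are used for the $\lambda\mu$-calculus in~\cite{BBL}. Our modality obeys laws of Moggi's computation types~\cite{Mog}, and its interpretation is a $\top\top$-lifting, as used by Lindley and Stark~\cite{LS} for commuting conversions. Test sets are Krivine's falsity values~\cite{Kri}. Positive recursive types are treated in the standard way~\cite{Men}.

Riba~\cite{Rib} showed that union elimination can break strong normalisation in the presence of rewriting. Proposition~\ref{prop:sharp} exhibits this phenomenon for case composition. Restricting $\tr{Lift}$ to bindings is akin to Dunfield and Pfenning's restriction of union elimination to evaluation positions~\cite{DP}. For other pattern calculi, see~\cite{VBA} on type soundness with applicative, union and recursive types, and~\cite{AKV} on quantitative types. These calculi do not have the commutation rules of $\lc$.

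\paragraph{Future works.}
Of the nine rules marked $\dagger$, six cannot be added to $\sU$. We do not know whether the other three ($\tr{Constr}$, $\tr{App}/\forall$ and $\exists/\tr{AppR}$) can, although all nine are sound in $\sPo$. Typability in each of the three systems is undecidable, since on pure lambda-terms it amounts to strong normalisation. An implementation would thus need a decidable fragment, and $\sU$ seems the natural place to look for one.

\end{document}
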